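\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Phiw}{\Phi^{\mathrm{w}}}
\newcommand{\Phir}{\Phi^{\mathrm{reg}}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The b-principle and indefinite folds}
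\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An open stable differential relation $\cR$ imposed on maps of dimension $d$ has a cohomology theory of solutions and a cohomology theory of stable formal solutions. It satisfies the b-principle if the two are equivalent. For $d\ge 1$ Sadykov established the b-principle under the assumption that all Morse functions are solutions. We determine exactly when it holds: a non-empty relation satisfies the b-principle if and only if every indefinite fold is a solution. Furthermore, in this case the group completion is unnecessary. The moduli space of solutions is either the infinite loop space of the associated Thom spectrum, or the disjoint union of that space and a point.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{h-principle} compares the solutions of a differential relation on a given manifold with its formal solutions. In its bordism version, the \emph{b-principle} of Sadykov \cite{Sa}, the source manifold is allowed to vary, and the comparison takes place in stable homotopy theory. Here are three basic cases; the \emph{dimension} of a map $V\to X$ is $d=\dim V-\dim X$.

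\begin{description}
\item[Example 1] Coverings satisfy the b-principle. This is the Barratt--Priddy--Quillen theorem.
\item[Example 2] Submersions of dimension $d\ge 1$ do not satisfy it.
\item[Example 3] Fold maps of dimension $d\ge 1$ satisfy it.
\end{description}

We locate the boundary between the behavior of Example 2 and that of Example 3.

Let $\cR$ be an open stable differential relation (\S\ref{s:rel}). Its proper solutions are classified up to cobordism by a moduli space $\M_\cR$, and its stable formal solutions by a moduli space $h\M_\cR$ (\S\ref{s:mod}). Disjoint union makes both into $\Gamma$-spaces, so they define cohomology theories $k^*_\cR$ and $h^*_\cR$. The space $h\M_\cR$ is the infinite loop space $\Omega^\infty\mathbf{B}_\cR$ of an explicit Thom spectrum. The relation \emph{satisfies the b-principle} if the natural transformation $\mathfrak{A}_\cR\colon k^*_\cR\to h^*_\cR$ is an equivalence, that is, if $\M_\cR\to h\M_\cR$ is a group completion. The main theorem of \cite{Sa} asserts that this is so when $d<1$, and when $d\ge1$ and every Morse function on a manifold of dimension $d+1$ is a solution.

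A \emph{fold of index $\lambda$} is an unfolding of the function germ
\[
 -x_1^2-\cdots-x_\lambda^2+x_{\lambda+1}^2+\cdots+x_{d+1}^2 .
\]
Folds of indices $\lambda$ and $d+1-\lambda$ are the same. A fold is \emph{indefinite} if $1\le\lambda\le d$, and \emph{definite} otherwise.

\begin{theorem}\label{th:main}
For a non-empty open stable differential relation $\cR$ imposed on maps of dimension $d\ge1$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The relation $\cR$ satisfies the b-principle.
\item[(b)] The transformation $\mathfrak{A}_\cR$ is injective on $k^0_\cR(\pt)$ and surjective on $k^{-1}_\cR(\pt)$.
\item[(c)] Every indefinite fold of dimension $d$ is a solution of $\cR$.
\end{itemize}
\end{theorem}

Thus the definite fold can be dropped from Sadykov's hypothesis, and no other fold can, whatever higher singularities are allowed. Together with the case $d<1$ of \cite{Sa}, this decides the b-principle for every open stable differential relation.

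When definite folds are forbidden, $\M_\cR$ is not group-like, since the empty manifold forms a path component by itself. It turns out that this is the only discrepancy. Let $\M^+_\cR\subset\M_\cR$ be the moduli space of those solutions which have a regular point in every fiber.

\begin{theorem}\label{th:strong}
Suppose that $d\ge1$ and every indefinite fold is a solution of $\cR$. Then $\M^+_\cR\to h\M_\cR$ is a weak homotopy equivalence. Furthermore,
\begin{enumerate}
\item if definite folds are solutions, then $\M_\cR\simeq\Omega^\infty\mathbf{B}_\cR$;
\item if they are not, then $\M_\cR=\{\varnothing\}\sqcup\M^+_\cR\simeq\pt\sqcup\Omega^\infty\mathbf{B}_\cR$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is left open in \cite[\S6]{Sa} whether the b-principle fails for the relation whose only singularities are definite folds. By Theorem~\ref{th:main} it fails for every $d\ge1$.
\end{remark}

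Cobordism groups of maps with prescribed singularities were identified with homotopy groups of Thom spectra by Ando \cite{An}, Sz\H{u}cs \cite{Sz} and Sadykov \cite{Sa09}; for $d\ge1$ these identifications concern classes of maps containing all folds. The closest result to ours is the theorem of \cite{Sa}. It gives Theorem~\ref{th:strong}(1), which we prove again on the way. The breaking concordance of \cite[\S9]{Sa} can be built out of indefinite folds, which already suggests the implication (c)$\Rightarrow$(a). Our proof is different, and takes from \cite{Sa} only the definitions and the general properties recalled in \S\ref{s:rel} and \S\ref{s:mod}. The weak b-principle of \cite{Sa21} goes in another direction, in that it enlarges the class of maps. For maps to surfaces, definite folds were eliminated by Saeki \cite{Sae} and Gay--Kirby \cite{GK}. Morse functions with constrained indices were studied up to bordism by Wrazidlo \cite{Wr}.

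Two ideas in the proof are borrowed. The description of singular manifolds as zero sets of maps to a Thom space is due to Kazarian, and is used by Sadykov in \cite{Sa08}. Deducing an h-principle on a closed manifold from the invertibility of morphisms in a cobordism category, in the spirit of \cite{GMTW}, goes back to Weiss and was developed by Dotto \cite{Do} and Kupers \cite{Ku}. Kupers' theorem cannot be applied here, since its conclusion fails in the absence of definite folds. What is needed in addition is that cobordisms between \emph{non-empty} manifolds can be inverted using indefinite folds, and that non-emptiness costs nothing on open manifolds.

\subsection{Organization of the paper}
In \S\ref{s:rel} and \S\ref{s:mod} we recall differential relations and their moduli spaces. In \S\ref{s:eq} we replace the fibers of a solution by their equations, which are maps of $\R^N$ to a manifold model of a Thom space. In \S\ref{s:h} we prove an h-principle for compactly supported equations with at least one regular zero, by cutting $\R^N$ along hyperplanes which meet the zero set. Theorem~\ref{th:strong} and the implication (c)$\Rightarrow$(a) are deduced in \S\ref{s:proof}. The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is proved in \S\ref{s:fail}. Applications are listed in \S\ref{s:app}.

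\section{Differential relations}\label{s:rel}

Fix $d\ge1$. Manifolds and maps are smooth, and no orientations are imposed. A map germ $\hat f$ is an \emph{unfolding} of $f$ if $f$ is the pullback of $\hat f$ along an immersion germ transverse to $\hat f$.

\begin{definition}\label{d:rel}
An \emph{open stable differential relation} $\cR$ is a class of map germs of dimension $d$, called \emph{solutions}, with the following properties.
\begin{itemize}
\item[(R1)] If $\hat f$ is an unfolding of $f$, then $\hat f$ is a solution if and only if $f$ is. In particular, the class is invariant under changes of coordinates.
\item[(R2)] For each solution $f$ there is an integer $k$ such that every germ whose $k$-jet is sufficiently close to that of $f$ is a solution.
\item[(R3)] A solution $f\colon(\R^{n+d},0)\to(\R^n,0)$ has no singular points in $f^{-1}(0)\setminus\{0\}$ near $0$.
\end{itemize}
A map is a solution, or an \emph{$\cR$-map}, if all its germs are solutions.
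\end{definition}

In \cite[\S2]{Sa} a solution is a germ with a stable unfolding whose jet lies in a given open invariant set. Such classes satisfy Definition~\ref{d:rel}. Property (R1) is proved in \cite[\S10]{Sa}. Property (R2) holds because a perturbation of $f$ can be added to its stable unfolding, and stability is an open condition on a finite jet. Property (R3) holds because a germ with a stable unfolding is of finite singularity type \cite{GWPL}. By (R1) and (R2), all submersions are solutions of any non-empty relation.

Let $f$ be a germ of corank $r\ge1$. Its pullback along an $r$-dimensional submanifold transverse to $f$ is a germ
\[
 f_0\colon(\R^{d+r},0)\to(\R^r,0),\qquad df_0(0)=0,
\]
which we call a \emph{reduction} of $f$. The quadratic part $Q$ of $f_0$ is the intrinsic Hessian $\ker df\to\operatorname{coker}df$. Up to isomorphism it does not change under unfolding. The germ $f$ is a fold of index $\lambda$ exactly when $r=1$ and $Q$ is non-degenerate of index $\lambda$ or $d+1-\lambda$.

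\begin{lemma}\label{l:eq}
Let $c=N-d$, and let $g\colon(X\times\R^N,(x,y))\to(\R^c,0)$ be a submersion germ with zero set $V$. Then the projection $V\to X$ and the germ $g(x,\cdot)$ have a common unfolding. In particular, one of them is a solution, a submersion, or a fold of index $\lambda$ if and only if the other is.
\end{lemma}
\begin{proof}
Pull back $(\mathrm{pr}_X,g)\colon X\times\R^N\to X\times\R^c$ along $X\times\{0\}$ and along $\{x\}\times\R^c$.
\end{proof}

Apply the lemma to $f(y)-x$ and $A(y)(f(y)-x)$, where $A$ is a germ of invertible matrices. It follows that $Af$ is a solution whenever $f$ is. Thus $\cR$ is \emph{contact invariant}.

\begin{lemma}\label{l:adj}
Let $f$ be a solution of corank $r\ge1$ with intrinsic Hessian $Q$. Let $\xi$ be a non-zero linear form on $\R^r$, and $\Pi\subset\R^{d+r}$ a subspace of dimension $d+1$. If $\xi Q|\Pi$ is a limit of non-degenerate forms of index $\lambda$, then folds of index $\lambda$ are solutions.
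\end{lemma}
\begin{proof}
Choose $Q'$ close to $Q$ with $\xi Q'|\Pi$ non-degenerate of index $\lambda$, and a linear surjection $L\colon\R^{d+r}\to\ker\xi$ with kernel $\Pi$. For small $\varepsilon>0$ the germ $f_0+(Q'-Q)+\varepsilon L$ is a solution by (R2). It has corank one and intrinsic Hessian $\xi Q'|\Pi$.
\end{proof}

\begin{corollary}\label{c:d1}
If $d=1$ and the indefinite fold is not a solution, then every singular solution germ is a definite fold.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:adj}, for $\xi\ne0$ the form $\xi Q$ is definite on every plane, and hence is definite. Since $\xi$ and $-\xi$ give forms of opposite signs, $\R^r\setminus\{0\}$ is disconnected. Hence $r=1$.
\end{proof}

\begin{lemma}\label{l:reg}
If definite folds are not solutions, then every non-empty fiber of an $\cR$-map contains a regular point.
\end{lemma}
\begin{proof}
Let $f_0$ be the reduction of a singular solution germ. By Lemma~\ref{l:adj}, no form $\xi Q$ with $\xi\neq0$ is positive semi-definite on a subspace of dimension $d+1$. In other words,
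\begin{equation}\label{eq:ind}
 \ind(\xi Q)\ge r\qquad\text{for all }\xi\ne0 .
\end{equation}
We claim that if a germ $f_0\colon(\R^m,0)\to(\R^r,0)$ with $df_0(0)=0$ satisfies \eqref{eq:ind}, then it has regular zeros arbitrarily close to $0$. This suffices, as these are regular points of the original map. The claim is a lemma from control theory \cite[Chapter 20]{AS}; we recall the proof, which is by induction on $r$.

Since $\varepsilon^{-2}f_0(\varepsilon x)\to Q(x)$ in $C^1$, it suffices to find a regular zero of $Q$. After dividing by the common kernel of the forms $\xi Q$, we have $dQ_v\ne0$ for $v\ne0$. Let $v$ minimize $|Q|$ on the unit sphere, and suppose that $Q(v)\ne0$. Put $\xi=\langle Q(v),\cdot\rangle$. For $w\in\ker dQ_v$ and $s\in\R$,
\[
 |Q(v)+s^2Q(w)|=|Q(v+sw)|\ge|Q(v)|\,|v+sw|^2 .
\]
Expanding in $s$ gives $\langle v,w\rangle=0$ and $\xi Q(w)\ge|Q(v)|^2|w|^2$. So $\xi Q$ is positive definite on $\R v\oplus\ker dQ_v$. This subspace has codimension less than $r$, contrary to \eqref{eq:ind}.

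Hence $Q(v)=0$. Let $\rho\ge1$ be the rank of $dQ_v$. If $\rho=r$, we are done. Otherwise the quadratic part of a reduction of $Q$ at $v$ is the map $\ker dQ_v\to\operatorname{coker}dQ_v$ induced by $Q$. It satisfies \eqref{eq:ind} with $r-\rho$ in place of $r$, and the inductive hypothesis provides regular zeros of $Q$ near $v$.
\end{proof}

\section{The moduli spaces $\M_\cR$ and $h\M_\cR$}\label{s:mod}

A \emph{graphic map} to a manifold $X$ is a submanifold $V\subset X\times\R^N$ of dimension $\dim X+d$ whose projection $u\colon V\to X$ is proper. Its normal bundle $\nu$ has rank $N-d$. A \emph{stable formal solution} on $V$ is a continuous family $F$ of $\infty$-jets of solution germs
\[
 F_z\colon(\R^N,0)\to(\nu_z,0),\qquad z\in V .
\]
We identify $(V,F)$ with $(V,F\times\id_\R)$ under the inclusion $\R^N\subset\R^{N+1}$. (In \cite[\S4]{Sa} the $F_z$ are germs, stabilized by further copies of $\R$. Jets suffice by (R2), and the further copies are absorbed by enlarging $N$.)

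Graphic $\cR$-maps and pairs $(V,F)$ can be pulled back along maps transverse to $u$, and so form partial sheaves. Their geometric realizations are $\M_\cR$ and $h\M_\cR$: an $n$-simplex is a section over a neighborhood of $\Delta^n$ transverse to all faces. We use the following general facts from \cite[\S\S5, 12, 13 and Appendix]{Sa}; compare \cite[\S2]{MW}.
\begin{itemize}
\item[(M1)] Homotopy classes of maps of a manifold $X$ to the realization correspond to concordance classes of sections over $X$, also relative to a closed subset.
\item[(M2)] Tuples of disjoint sections make $\M_\cR$ and $h\M_\cR$ into $\Gamma$-spaces. Their associated connective spectra define $k^*_\cR$ and $h^*_\cR$.
\item[(M3)] The Pontrjagin--Thom construction gives $h\M_\cR\simeq\Omega^\infty\mathbf{B}_\cR$. Here $\mathbf{B}_\cR$ is the Thom spectrum formed from the spaces of solution jets $\R^{n+d}\to E$, with $E$ a fiber of the universal bundle over $BO_n$. In particular, $\pi_0h\M_\cR$ is a group.
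\end{itemize}

It is convenient to make the comparison map strict.

\begin{definition}
A stable formal solution $F$ is \emph{holonomic} at $z=(x,y)\in V$ if $F_z$ is the jet of $g(x,y+\cdot)$ for a germ $g\colon(X\times\R^N,z)\to(\nu_z,0)$ which vanishes on $V$ and whose differential at $z$ is the projection onto $\nu_z$.
\end{definition}

By Lemma~\ref{l:eq}, a graphic map admits a holonomic $F$ only if it is an $\cR$-map. Conversely, on an $\cR$-map holonomic families exist locally, and the holonomic jets at each point form a convex set of contact equivalent jets. Holonomic families are preserved by pullbacks. A partition of unity now shows that forgetting $F$ is a weak equivalence from the $\Gamma$-space of holonomic pairs $(V,F)$ to $\M_\cR$. From now on $\M_\cR$ and $\M^+_\cR$ consist of holonomic pairs, so there is an inclusion of $\Gamma$-spaces
\[
 \gamma\colon\M_\cR\longrightarrow h\M_\cR .
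\]

\begin{example}\label{ex:tan}
Suppose that the projection $V\to\R^N$ is an embedding, with normal bundle $TV^\perp$. A family of solution germs $f_z\colon T_zV\to T_{u(z)}X$ defines a stable formal solution
\[
 F_z=f_z\times\id\colon T_zV\oplus T_zV^\perp\longrightarrow T_{u(z)}X\oplus T_zV^\perp\cong\nu_z .
\]
Here $\R^N$ is locally identified with $T_zV\oplus T_zV^\perp$ by exponential maps. If $f_z$ is the germ of $u$ in exponential coordinates, then $F$ is holonomic at $z$: take $g(x,y)=(f_z(y^\top)-x,\,y^\perp)$, whose differential gives the displayed identification of $\nu_z$. This is the formal solution assigned to an $\cR$-map in \cite[\S6]{Sa}. Thus $\gamma$ is the canonical map of \cite{Sa}, and it induces $\mathfrak{A}_\cR$.
\end{example}

The b-principle says that $\Omega B\M_\cR\to\Omega Bh\M_\cR\simeq h\M_\cR$ is a weak equivalence. We have $k^{-i}_\cR(\pt)=\pi_i\Omega B\M_\cR$. In particular, $k^0_\cR(\pt)$ is the group completion of the monoid $\pi_0\M_\cR$.

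\section{Equations of fibers}\label{s:eq}

In \S\S\ref{s:eq}--\ref{s:proof} we assume that every indefinite fold is a solution of $\cR$. Fix integers $N\ge2d+3$, $K\ge2N+2$ and $k\ge2$, and put $c=N-d$.

We first construct a manifold which plays the role of the Thom space $MO(c)$. For a symmetric $K\times K$ matrix $A$, let $\pi_A$ be the orthogonal projection onto the sum $E(A)$ of its eigenspaces with positive eigenvalues. Let $\mathcal G$ be the open set of invertible $A$ with $\dim E(A)=c$. In the vector space of pairs $(A,v)$, where $v\in\R^K$, put
\[
 O=\{\pi_Av\ne0\},\qquad Z=\{A\in\mathcal G,\ \pi_Av=0\},\qquad Y=O\cup Z .
\]
The set $O$ is open, since it is given by $\max(A,0)\,v\ne0$. Hence $Y=O\cup(\mathcal G\times\R^K)$ is open too, and $Z=Y\setminus O$ is a closed submanifold of $Y$ of codimension $c$. Near a point $\zeta=(A_0,v_0)$ of $Z$ it is defined by the submersion germ
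\[
 g_\zeta(A,v)=\pi_{A_0}\pi_Av\ \in\ E(A_0)\cong\nu_\zeta Z .
\]
The map $(A,v)\mapsto E(A)$ is a homotopy equivalence from $Z$ to the Grassmannian of $c$-planes in $\R^K$. So the map $Z\to BO(c)$ classifying $\nu Z$ is $(K-c)$-connected. The homotopy $(A+sI,v)$, $s\ge0$, preserves $O$ and pushes any compact subset into $\{A>0,\ v\ne0\}\simeq S^{K-1}$. So $O$ is $(K-2)$-connected. Fix a base point $o\in O$.

The \emph{zeros} of a map $\phi$ to $Y$ are the points of $\phi^{-1}(Z)$. A zero is \emph{regular} if $\phi$ is transverse to $Z$ there.

\begin{lemma}\label{l:PT}
Let $U$ be a manifold with $\dim U<K-c$, let $V\subset U$ be a properly embedded submanifold of codimension $c$, and let $\Lambda\subset U$ be closed. Suppose that $\phi$ is a map to $Y$ defined near $\Lambda$, which is transverse to $Z$ and has zero set $V$ there. Then there is a map $U\to Y$ transverse to $Z$, with zero set $V$, which agrees with $\phi$ near $\Lambda$.
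\end{lemma}
\begin{proof}
By the connectivity of $Z\to BO(c)$, the bundle map $\nu V\to\nu Z$ induced by $\phi$ near $\Lambda$ extends over $V$. Tubular neighborhoods turn the extension into a map $\phi'$ defined near $V$. Near $\Lambda\cap V$ the maps $\phi$ and $\phi'$ agree on $V$ and induce the same map of normal bundles. The same is true of their convex combinations, so a partition of unity gives the required map near $\Lambda\cup V$. It remains to extend it over the rest of $U$ with values in $O$. This is possible since $O$ is $(K-2)$-connected.
\end{proof}

Let $\cS$ be the interior of the set of those $k$-jets $(\R^N,0)\to(\R^c,0)$ all of whose representatives are solutions. It is invariant under contact equivalence and changes of coordinates. It contains the jets of submersions and of indefinite folds, as these together form an open set. By (R2), any compact family of $\infty$-jets of solutions projects into $\cS$ when $k$ is large enough.

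For a jet $j$ of a map $(\R^N,0)\to(Y,\zeta)$ with $\zeta\in Z$, put $\eq(j)=g_\zeta\circ j$. Let $T$ be the set of $k$-jets $j$ of maps $(\R^N,0)\to Y$ such that either the target of $j$ lies in $O$, or it lies in $Z$ and $\eq(j)\in\cS$. A map from a region in $\R^N$ to $Y$ is \emph{admissible} if all its $k$-jets lie in $T$. Since $Z$ is closed and $\cS$ is open, admissibility is an open condition on $k$-jets. It is invariant under diffeomorphisms of the source.

\section{The h-principle for equations}\label{s:h}

Write the points of $\R^N$ as $(t,y)\in\R\times\R^{N-1}$. For an interval $J\subset[0,1]$, let $\Phi J$ be the space of admissible maps $\phi\colon J\times\R^{N-1}\to Y$ such that
\begin{itemize}
\item $\phi=o$ for $|y|\ge1$, and
\item $\phi$ has the $\infty$-jet of the constant map $o$ along $t=0$ and along $t=1$, whenever these values belong to $J$.
\end{itemize}
We give it the weak $C^\infty$ topology, which is metrizable. Let $h\Phi J$ be the space of continuous maps $J\times\R^{N-1}\to T$ equal to the jet of the constant map $o$ for $|y|\ge1$ and for $t\in J\cap\{0,1\}$. Taking $k$-jets gives a map $\Phi J\to h\Phi J$. Let $\Phir\subset\Phi[0,1]$ be the open subspace of maps with at least one regular zero.

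\begin{theorem}\label{th:h}
The map $\Phir\to h\Phi[0,1]$ is a weak homotopy equivalence.
\end{theorem}

Let $\cP$ be the space of maps $\R^{N-1}\to Y$ which are transverse to $Z$ and equal to $o$ for $|y|\ge1$. It is an open subset of an affine Fr\'echet space. A number $a\in J\cap(0,1)$ is a \emph{regular level} of $\phi$ if the slice $\phi(a,\cdot)$ lies in $\cP$. It is a \emph{wall} if, in addition, the slice has a zero. Both conditions are open in $(a,\phi)$. We will repeatedly use two observations.
\begin{itemize}
\item A map all of whose slices lie in $\cP$ is admissible.
\item The regular levels of an admissible map are dense. Indeed, its singular zeros are isolated by (R3), and Sard's theorem applies to the function $t$ on the manifold of regular zeros.
\end{itemize}
For a tuple $\ba=(a_0<\dots<a_p)$, let $\Phi_\ba J\subset\Phi J$ be the open subspace where every $a_i$ is a wall. Let $\Phiw J$ be the subspace of maps with at least one wall.

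\begin{lemma}\label{l:fib}
Let $J$ be one of the four intervals with end points $0$ and $1$, and let $0<a<1$. The restriction map $\Phi_aJ\to\Phi_a(J\cap[0,a])$ is a Serre fibration. If $1\notin J$, it is also a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Let $b_s$, $s\in[0,1]$, be a homotopy in the base, and let $e$ be a lift of $b_0$. Both depend on a parameter in a disc, which we suppress. Let $\mathrm{Ext}$ be Seeley's continuous linear operator \cite{See} extending smooth functions across $t=a$. It acts in the variable $t$ only. Put $u_s=e+\mathrm{Ext}(b_s-b_0)$. By compactness, there is $\varepsilon>0$ such that $u_s(t,\cdot)\in\cP$ for all $t\in[a,a+\varepsilon]$ and all values of the parameters.

Approximate $u_s$ on this interval by a family $\hat u_s$ which is smooth in $s$ and has $\hat u_0=e$. Let $\chi\colon[a,a+\varepsilon]\to[0,1]$ be a smooth function equal to $1$ near $a$ and to $0$ near $a+\varepsilon$. Put
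\[
 e_s(t,y)=\hat u_{\chi(t)s}(t,y)+\chi(t)\,(u_s-\hat u_s)(t,y).
\]
If the approximation is close enough, all slices of $e_s$ lie in $\cP$. Moreover, $e_s=u_s$ near $t=a$, $e_s=e$ near $t=a+\varepsilon$, and $e_0=e$. Extending $e_s$ by $b_s$ to the left and by $e$ to the right, we obtain the required lift.

Now let $1\notin J$. Consider a compact family of maps $e$ in the fiber over $b$, and let $u$ be any smooth extension of $b$ with $u=o$ for $|y|\ge1$. For small $\varepsilon$, all convex combinations of $e$ and $u$ have slices in $\cP$ over $[a,a+\varepsilon]$. Choose an isotopy of embeddings $j_s\colon J\to J$, equal to the identity on a neighborhood of $J\cap[0,a]$, with $j_0=\id$ and $j_1(J)\subset[0,a+\varepsilon]$. The deformation $e(j_s(t),y)$, followed by a linear homotopy, contracts the family to the point $u(j_1(t),y)$ of the fiber. So the fibers are non-empty and weakly contractible.
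\end{proof}

For $P,P'\in\cP$, a \emph{cobordism} from $P$ to $P'$ is a map $w\colon[0,l]\times\R^{N-1}\to Y$ which is transverse to $Z$, equals $o$ for $|y|\ge1$, and whose slices equal $P$ near $t=0$ and $P'$ near $t=l$. We write $\bar w$ for its reflection in $t$, and $\cup$ for concatenation. The \emph{cylinder} on $P$ is the cobordism all of whose slices equal $P$. The next lemma is where the indefinite folds are used.

\begin{lemma}\label{l:double}
Let $w$ be a cobordism from $P$ to $P'$, and suppose that $P$ has a zero. Then $w\cup\bar w$ is homotopic to the cylinder on $P$ through admissible maps, relative to the ends and to the region $|y|\ge1$.
\end{lemma}
\begin{proof}
Let $W$ be the zero set of $w$. Let $W_0$ and $W_1$ be the zero sets of $w\cup\bar w$ and of the cylinder. They are compact $d$-manifolds with the same non-empty boundary. Their union along this boundary is the double of $W$, which bounds. Hence there is a compact cobordism $C$ from $W_0$ to $W_1$ which is a product over the boundary.

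By taking interior connected sums of its components, we make $C$ connected. Since $W_0$ and $W_1$ are non-empty, the handles of indices $0$ and $d+1$ can be cancelled \cite[Theorem~8.1]{Mi}. So $C$ has a Morse function $s\colon C\to[0,1]$, standard on the collars, all of whose critical points are indefinite.

Since $N\ge2\dim C+1$, general position gives a map $\beta$ such that
\[
 (s,\beta)\colon C\to[0,1]\times[0,2l]\times\{|y|<1\}
\]
is an embedding which takes the interior to the interior, and is the product extension of the given embeddings of $W_0$ and $W_1$ near the boundary. By Lemma~\ref{l:PT}, its image is the zero set of a map $H\colon[0,1]\times[0,2l]\times\R^{N-1}\to Y$ transverse to $Z$. We can take $H$ to be a homotopy from $w\cup\bar w$ to the cylinder which is constant near the ends and for $|y|\ge1$. By Lemma~\ref{l:eq}, at each zero of $H(s,\cdot)$ the equation is a submersion or an indefinite fold. Hence $H(s,\cdot)$ is admissible.
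\end{proof}

For a map $b$ defined at least over $(0,a]$, let $\Gamma(a,b)\subset\Phi(0,1]$ be the subspace of maps which agree with $b$ over $(0,a]$.

\begin{lemma}\label{l:inv}
Let $a<a'$ and $b\in\Phi_{a,a'}(0,a']$. Then the inclusion $\Gamma(a',b)\subset\Gamma(a,b)$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:fib}, as $b$ varies these inclusions form a map of Serre fibrations over $\Phi_{a,a'}(0,a']$. So we may deform $b$ within this space. Choose small neighborhoods of $a$ and $a'$ consisting of regular levels. By precomposing with a homotopy of self-maps of these neighborhoods, we make $b$ independent of $t$ near $a$ and $a'$. After a small perturbation, the restriction $w$ of $b$ to $[a,a']$ is a cobordism from $P=b(a,\cdot)$ to $P'=b(a',\cdot)$.

Let $G(P)$ be the space of admissible maps on $[0,1]\times\R^{N-1}$ which equal $o$ for $|y|\ge1$, have the $\infty$-jet of the cylinder on $P$ along $t=0$, and have that of the constant map $o$ along $t=1$. Concatenation with $w$, followed by rescaling of $t$, defines a map $w_*\colon G(P')\to G(P)$. Up to rescaling, this is the inclusion in the statement.

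Any two rescalings are isotopic, so $(w\cup w')_*\simeq w_*w'_*$. A cylinder induces a map homotopic to the identity, as one sees by shrinking its length to zero. Both $P$ and $P'$ have zeros, so Lemma~\ref{l:double} gives $w_*\bar w_*\simeq\id$ and $\bar w_*w_*\simeq\id$.
\end{proof}

We recall two facts about semi-simplicial spaces. First, the realization of the ordered \v{C}ech complex of an open cover of a paracompact space is equivalent to that space \cite[Proposition~4.1]{Se68}. Second, call a semi-simplicial map $E_\bullet\to B_\bullet$ \emph{homotopy cartesian} if the square formed by each face map is homotopy cartesian. For such a map, the square formed by $E_0\to\|E_\bullet\|$ and $B_0\to\|B_\bullet\|$ is homotopy cartesian; see \cite[Proposition~1.6]{Se} and \cite[Theorem~2.12]{ERW}.

\begin{proposition}\label{p:square}
The square of restriction maps
\begin{equation}\label{eq:square}
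\begin{CD}
\Phiw[0,1] @>>> \Phiw(0,1]\\
@VVV @VVV\\
\Phiw[0,1) @>>> \Phiw(0,1)
\end{CD}
\end{equation}
is homotopy cartesian.
\end{proposition}
\begin{proof}
Replace each corner $\Phiw J$ with the ordered \v{C}ech complex of its cover by the sets $\Phi_aJ$. The space of $p$-simplices is $\coprod_\ba\Phi_\ba J$, where $\ba$ ranges over the tuples $a_0<\dots<a_p$ in $(0,1)$. In the bottom row, restrict each map further to $t\le a_p$. By Lemma~\ref{l:fib} this is a levelwise weak equivalence, so it does not change the weak homotopy types of the realizations. We obtain a square of semi-simplicial spaces
\[
\begin{CD}
\coprod_\ba\Phi_\ba[0,1] @>>> \coprod_\ba\Phi_\ba(0,1]\\
@VVV @VVV\\
\coprod_\ba\Phi_\ba[0,a_p] @>>> \coprod_\ba\Phi_\ba(0,a_p].
\end{CD}
\]
In each degree it is a pullback square, and its vertical maps are Serre fibrations with fibers $\Gamma(a_p,b)$. The face maps $d_i$ with $i<p$ induce the identity on the fibers. The face map $d_p$ induces the inclusion $\Gamma(a_p,b)\subset\Gamma(a_{p-1},b)$, which is a weak equivalence by Lemma~\ref{l:inv}. Thus both vertical maps are homotopy cartesian. After realization, their homotopy fibers over a $0$-simplex $(a,b)$ and over its image are both identified with $\Gamma(a,b)$. Every path component of a realization contains a $0$-simplex, and the proposition follows.
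\end{proof}

\begin{lemma}\label{l:free}
If $J$ is one of $[0,1)$, $(0,1]$ and $(0,1)$, then the inclusion $\Phiw J\subset\Phi J$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
By symmetry we may assume that $1\notin J$. We construct a deformation of $\Phi J$ which preserves $\Phiw J$ and ends in it. First deform $\phi$ through the maps $\phi(t,(1+s)y)$, $s\in[0,1]$. This preserves walls, and afterwards $\phi=o$ for $|y|\ge1/2$.

By Lemma~\ref{l:PT} there is a map $\psi\colon\R^N\to Y$ transverse to $Z$ whose zero set is a round $d$-sphere on which $t$ is not constant, and which equals $o$ outside a small ball in the region $\{1<t<3/2,\ 1/2<|y|<1\}$. For $s\in[0,1]$, let $\phi_s$ equal $\phi$ for $|y|\le1/2$ and $\psi(t+s,y)$ for $|y|\ge1/2$. Then $\phi_0=\phi$, and as $s$ grows the sphere enters through the open end of $J$.

All but two levels of $\psi$ are regular. If $\phi$ has a wall, then it has an interval of walls, so every $\phi_s$ has a wall. Finally, $\phi_1$ always has a wall, because the regular levels of $\phi$ are dense.
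\end{proof}

We use Gromov's theorem in the following form \cite[2.2.2]{Gr}, \cite[\S7.2]{EM}. Consider an open relation of finite order on maps of a manifold $U$, invariant under diffeomorphisms of $U$. Let $\Lambda\subset U$ be a closed set such that every component of $U\setminus\Lambda$ has an exit to infinity in $U$. Then the inclusion of solutions into formal solutions, both prescribed near $\Lambda$ by a given solution, is a weak equivalence.

\begin{proof}[Proof of Theorem~\ref{th:h}]
Apply Gromov's theorem to $U=(0,1)\times\R^{N-1}$ and $\Lambda=\{|y|\ge1\}$. Rescaling $y$ shows that it makes no difference whether the maps are prescribed on $\Lambda$ or near $\Lambda$. So $\Phi(0,1)\to h\Phi(0,1)$ is a weak equivalence. For $J=[0,1)$ and $J=(0,1]$, both $\Phi J$ and $h\Phi J$ are contractible, by translation towards the open end of $J$. By Lemma~\ref{l:free}, the map from \eqref{eq:square} to the corresponding square of spaces $h\Phi J$ is therefore a weak equivalence at these three corners.

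The latter square is homotopy cartesian. Indeed, it is equivalent to the square for the intervals $[0,1]$, $[\frac12,1]$, $[0,\frac12]$ and $\{\frac12\}$, which is a pullback of fibrations. By Proposition~\ref{p:square}, the map $\Phiw[0,1]\to h\Phi[0,1]$ is a weak equivalence.

It remains to compare the open subspace $\Phiw[0,1]$ of $\Phir$ with $\Phir$. Consider the $m$-jets of maps at a regular zero for which $t$ is constant to order $m$ along the zero set. They form a submanifold of the jet space of codimension $c+\binom{d+m}{m}-1$, which tends to infinity with $m$ since $d\ge1$. By jet transversality, any family in $\Phir$ parametrized by a disc can be perturbed slightly so that $t$ is nowhere locally constant on the manifolds of regular zeros. For each member of the perturbed family, the values of $t$ at regular zeros then contain an interval. Any regular level in this interval is a wall. Hence the relative homotopy groups of $(\Phir,\Phiw[0,1])$ vanish.
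\end{proof}

\section{The proof of the bordism principle}\label{s:proof}

\begin{proposition}\label{p:plus}
The map $\gamma\colon\M^+_\cR\to h\M_\cR$ is a weak homotopy equivalence.
\end{proposition}
\begin{proof}
Call a pair $(V,F)$ \emph{good} if $F$ is holonomic and every fiber contains a regular point. Let $(V,F)$ be a stable formal solution over a neighborhood $X$ of $D^n$ in $\R^n$, which is good near $\partial D^n$. By (M1) it suffices to find a concordance, good near $\partial D^n\times[0,1]$, from $(V,F)$ to a good pair. We shrink $X$ whenever necessary.

Choose $N\ge2d+3$ with $V\subset X\times\R^N$, and affine coordinates on $\R^N$ in which $V$ lies in the region $\{0<t<1,\ |y|<1\}$. Choose $k\ge2$ so that the $k$-jets of all $F_z$ lie in $\cS$, and take $K\ge2N+n+2$. By Lemma~\ref{l:PT}, $V$ is the zero set of a map $\phi\colon X\times\R^N\to Y$ which is transverse to $Z$ and equals $o$ outside this region. We identify $\nu$ with $\phi^*\nu Z$ by means of $d\phi$, and write $\phi_x=\phi(x,\cdot)$.

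For $x$ near $\partial D^n$, the jets $\eq(j^\infty\phi_x)$ at the zeros of $\phi_x$ form a holonomic family, since the germs $g_\zeta\circ\phi$ define $V$. They are contact equivalent to the jets $F_z$. Hence $\phi_x$ is admissible, and by Lemma~\ref{l:eq} it lies in $\Phir$. After a linear homotopy of $F$ through holonomic families, supported near $\partial D^n$, we may assume that $F=\eq(j^\infty\phi_x)$ near $\partial D^n$.

The $k$-jets $j$ with a given target form a Euclidean space. So do those with a given target in $Z$ and a given value of $\eq(j)$, because $g_\zeta$ is a submersion. Hence there is a continuous map $\sigma\colon X\times\R^N\to T$ such that
\begin{itemize}
\item the target of $\sigma$ is $\phi$, and $\sigma$ is the jet of the constant map outside the region;
\item along $V$, the jet $\eq(\sigma)$ is the $k$-jet of $F$;
\item $\sigma(x,\cdot)=j^k\phi_x$ for $x$ near $\partial D^n$.
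\end{itemize}
Thus $\sigma$ is a family in $h\Phi[0,1]$ which comes from $\Phir$ near $\partial D^n$. By Theorem~\ref{th:h}, there is a homotopy $\sigma_s$, constant near $\partial D^n$, from $\sigma$ to a family $j^k\psi_x$ with $\psi_x\in\Phir$. We take it to be constant in $s$ near $s=0$ and $s=1$.

All the conditions involved are open. We may therefore assume that $\psi\colon X\times\R^N\to Y$ and the target map $\hat\phi\colon X\times[0,1]\times\R^N\to Y$ of the homotopy are smooth and transverse to $Z$. This requires no change near $s=0$ or near $\partial D^n$. The zero set $\hat V$ of $\hat\phi$ is a graphic map to $X\times[0,1]$. Along it, $\eq(\sigma_s)$ is a family of $k$-jets in $\cS$ with values in the normal bundle.

Extend this family to a family $\hat F$ of $\infty$-jets, equal to $F$ near $s=0$ and near $\partial D^n$, and to $\eq(j^\infty\psi_x)$ near $s=1$. By the definition of $\cS$, any choice of the higher order terms gives jets of solutions. The pair $(\hat V,\hat F)$ is the required concordance.
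\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (c)$\Rightarrow$(a)]
The map $\gamma_*\colon H_*(\M_\cR)\to H_*(h\M_\cR)$ of Pontrjagin rings is surjective by Proposition~\ref{p:plus}. Let $\eta\in\pi_0\M_\cR$ be the class of $S^d$. After we add a disjoint sphere to each fiber, every fiber has a regular point. So for each $x\in H_*(\M_\cR)$, the product $\eta x$ comes from $H_*(\M^+_\cR)$. If $\gamma_*x=0$, then $\gamma_*(\eta x)=0$, and hence $\eta x=0$ by Proposition~\ref{p:plus}. Since $\pi_0h\M_\cR$ is a group, it follows that $\gamma_*$ induces an isomorphism
\[
 H_*(\M_\cR)[\pi_0^{-1}]\longrightarrow H_*(h\M_\cR).
\]
By the group completion theorem \cite{MS}, the left hand side is $H_*(\Omega B\M_\cR)$. Thus $\Omega B\M_\cR\to h\M_\cR$ is a homology isomorphism of loop spaces, and therefore a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
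The first assertion is Proposition~\ref{p:plus}. If all folds are solutions, then $\pi_0\M_\cR$ is the unoriented cobordism group in dimension $d$. So $\M_\cR$ is group-like \cite{Se}, and $\M_\cR\simeq\Omega B\M_\cR\simeq h\M_\cR$.

Suppose that definite folds are not solutions. The image of a proper $\cR$-map is closed, and by Lemma~\ref{l:reg} it is also open. Hence over a connected base either all fibers are empty, or all of them contain regular points. Applied to simplices, this gives $\M_\cR=\{\varnothing\}\sqcup\M^+_\cR$.
\end{proof}

\section{The failure of the bordism principle}\label{s:fail}

In this section $\cR$ is an arbitrary non-empty open stable differential relation with $d\ge1$.

\begin{lemma}\label{l:two}
If a closed $d$-manifold $M$ has a nowhere vanishing $1$-form, then $2[M]=0$ in $\pi_0h\M_\cR$.
\end{lemma}
\begin{proof}
Let $\omega$ be the form. Define $u\colon M\times\R\to\R$ by $u(m,\theta)=-\theta^2$, and let $\chi(\theta)$ be a function supported in $(-\frac12,\frac12)$ with $\chi(0)=1$. The form $du+\chi\omega$ vanishes nowhere. So adding the linear function $\chi\omega_z$ to the germ of $u$ at each point $z$ gives a family of submersion germs $f_z$. By Example~\ref{ex:tan}, this defines a stable formal solution over $[-1,1]$. It is a concordance from the holonomic pair on $M\sqcup M$ to the empty one.
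\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (b)$\Rightarrow$(c)]
Suppose that folds of some index $\lambda$ with $1\le\lambda\le d$ are not solutions. Let $M_0$ and $M_1$ be closed manifolds in the same path component of $\M_\cR$. They are joined by a cobordism $C$ with a function $C\to[0,1]$ which is a solution. By (R2) we may take it to be a Morse function. It then has no critical points of index $\lambda$ or $d+1-\lambda$.

In the first three cases below we find a real-valued invariant $\mu$ of closed $d$-manifolds which is additive under disjoint union and satisfies $\mu(M_0)=\mu(M_1)$. It defines a homomorphism $k^0_\cR(\pt)\to\R$. We also find a manifold $M$ with $\mu(M)>0$ which has a nowhere vanishing $1$-form. By Lemma~\ref{l:two}, $2[M]$ is then an element of infinite order in the kernel of $k^0_\cR(\pt)\to h^0_\cR(\pt)$.

\smallskip
\emph{Case 1: $2\le\lambda\le d-1$.} For $i=0,1$, the pair $(C,M_i)$ has a handle decomposition without handles of index $\lambda$. Hence, with integer coefficients, $H_\lambda(C,M_i)=0$ and $H_{\lambda-1}(C,M_i)$ is torsion free. The exact sequences of the pairs give
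\[
 \Tors H_{\lambda-1}(M_0)\cong\Tors H_{\lambda-1}(C)\cong\Tors H_{\lambda-1}(M_1).
\]
Take $\mu=\log|\Tors H_{\lambda-1}|$ and $M=\R P^3\times S^{\lambda-2}\times S^{d-\lambda-1}$.

\smallskip
\emph{Case 2: $d\ge2$ and $\lambda\in\{1,d\}$.} Let $\mu$ be the number of non-orientable components. To check its invariance, we may assume that $C$ has one critical point. If the index is $0$ or $d+1$, a sphere is added or removed. Otherwise each component $C'$ of $C$ is obtained from either of its ends by attaching handles of index at least $2$. So both ends are connected, and $H^1(C';\Z/2)$ injects into the cohomology of each. Thus each end is orientable if and only if $C'$ is. Take $M$ to be the mapping torus of a reflection of $S^{d-1}$.

\smallskip
\emph{Case 3: $d=1$, and definite folds are not solutions.} Then $C$ is a product. Let $\mu$ be the number of components, and take $M=S^1$.

\smallskip
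\emph{Case 4: $d=1$, and definite folds are solutions.} Every closed $1$-manifold bounds a union of discs, so $\M_\cR$ is connected and $k^{-1}_\cR(\pt)=\pi_1\M_\cR$. We base all loops at the empty manifold. By Corollary~\ref{c:d1}, an element of $\pi_1\M_\cR$ is represented by a Morse function on a closed surface which has only minima and maxima. Such a surface is a union of spheres.

On the other hand, choose any function on $\R P^2$ and a Riemannian metric. The germs $f_z(v)=|v|^2$ on the tangent planes are definite folds. By Example~\ref{ex:tan} they define an element of $\pi_1h\M_\cR$. Concordant formal solutions have cobordant sources, and $\R P^2$ does not bound. Hence this element is not in the image of $k^{-1}_\cR(\pt)$.
\end{proof}

\begin{remark}
For $d\ge2$ only Cases 1 and 2 occur. So for $d\ge2$ the b-principle is equivalent to the injectivity of the single homomorphism $k^0_\cR(\pt)\to h^0_\cR(\pt)$.
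\end{remark}

\section{Applications of the b-principle}\label{s:app}

By (M1), the set $[X,\M_\cR]$ is the cobordism monoid of proper $\cR$-maps to a manifold $X$. In general the b-principle does not determine this monoid, or even its group completion, as the example of coverings shows \cite[\S13]{Sa}. For $d\ge1$, however, Theorem~\ref{th:strong} determines it for every relation satisfying the b-principle. The following case is not covered by \cite{Sa}; it applies, for example, to maps whose only singularities are indefinite folds.

\begin{corollary}
Let $d\ge1$, and suppose that all indefinite folds are solutions of $\cR$ while definite folds are not. Let $X$ be a connected manifold. Then the cobordism classes of proper $\cR$-maps to $X$ with non-empty source form a group under disjoint union. This group is isomorphic to $[X,\Omega^\infty\mathbf{B}_\cR]$.
\end{corollary}
\begin{proof}
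By Theorem~\ref{th:strong}(2) these classes form the set $[X,\M^+_\cR]$. The map $\gamma$ takes this set bijectively and additively to $[X,h\M_\cR]$.
\end{proof}

In the same way, the elimination of definite folds up to cobordism becomes a problem in stable homotopy theory, for targets of any dimension.

\begin{corollary}
Let $\cR'\subset\cR$ be relations with $d\ge1$ such that all folds are solutions of $\cR$ and all indefinite folds are solutions of $\cR'$. A proper $\cR$-map to $X$ is $\cR$-cobordant to an $\cR'$-map with a regular point in every fiber if and only if its class in $h^0_\cR(X)$ lies in the image of $h^0_{\cR'}(X)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:strong}, the map $[X,\M^+_{\cR'}]\to[X,\M_\cR]$ is identified with the map $h^0_{\cR'}(X)\to h^0_\cR(X)$.
\end{proof}

\end{document}
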